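\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title[Lifting curves over invariants: a short proof]
{Lifting curves over invariants\\
for representations of compact Lie groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve in the orbit space of a compact Lie group representation has a
differentiable lift as soon as, for each single time, it has a lift which is
differentiable at that time. This leads to a short elementary proof of the
theorem of Kriegl, Losik, Michor, and Rainer that $C^d$-curves lift
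differentiably, where $d$ bounds the degrees of the basic invariants.
\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to \cite{AKLM}. Let a compact Lie group $G$
act orthogonally on a finite dimensional Euclidean space $V$. Homogeneous
generators $\sigma=(\sigma_1,\dots,\sigma_n)$ of the algebra $\R[V]^G$ of
invariant polynomials identify the orbit space $V/G$ with
$\sigma(V)\subseteq\R^n$. If $c:\R\to\sigma(V)$ has many derivatives as a curve
in $\R^n$, how regular can one make a curve $\bar c:\R\to V$ with
$\sigma\circ\bar c=c$\,?

Kriegl, Losik, Michor, and Rainer \cite[4.4]{II} proved that $\bar c$ can be
chosen differentiable if $c$ is $C^d$, where $d\ge2$ bounds the degrees of the
basic invariants of all slice representations. By \cite[2.4]{III} it is enough
to bound those of $V$. Their proof is an induction over slice representations,
in which Luna's slice theorem \cite{Luna} keeps the curve of class $C^d$. It
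uses the continuous lifts of Montgomery and Yang \cite{MY} and orthogonal lifts
at regular points. The induction produces lifts on the intervals between the
zeros of $c$. These are then corrected at both ends, through a study of the
limit sets of difference quotients, and matched across the zeros. Later
Parusi\'nski and Rainer \cite{PR} obtained even a $C^1$-lift, by a longer
argument based on uniform estimates which contain Bronshtein's theorem on
hyperbolic polynomials.

In this paper we prove the theorem of \cite{II} without any of the tools or
corrections just listed. Apart from basic facts on compact groups and their
invariants, we need only tubular neighborhoods, Weierstrass approximation, and
Taylor's formula. In section 3 we show that for each $t_0$ a $C^d$-curve has a
lift, possibly discontinuous elsewhere, which is differentiable at $t_0$. In
section 4 we show that this property alone implies the existence of a
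differentiable lift. The gain is that this property, unlike the class $C^d$,
passes trivially to slices and to difference quotients, and that the induction
can be run on the velocity as well as on the position. If the position is not
fixed by $G$, we take the slice at the position. If it is fixed but the velocity
is not, we lift the difference quotient into the slice at the velocity. If both
are fixed, every lift is differentiable at $t_0$. No endpoints remain to be
treated.

Several ideas are taken from earlier work. Induction over isotropy groups,
division by $t-t_0$, and gluing by matching derivatives all occur in \cite{II},
partly following \cite{AKLM}. Proposition \ref{point} is a variant of
\cite[4.2]{II}, and its Taylor argument is that of the multiplicity lemma
\cite[2.4]{II}. Lemma \ref{jets} is a weak finite order substitute for the
theorems of Luna \cite{Luna} and Schwarz \cite{Schwarz}, proved by the classical
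averaging of polynomial approximations.

In the special case that $G$ is finite, the passage from pointwise to global
lifts is known. For the symmetric group acting on tuples see Kato
\cite[II.5]{Kato} and also Aiex \cite{Aiex}. For arbitrary finite groups it is
proved by Malvetti, Dirr, vom Ende, and Schulte-Herbr\"uggen \cite{MDES}, who
use the same pointwise notion as we do and also project such lifts onto slices.
A related criterion is due to Losik, Michor, and Rainer \cite{LMR}. None of
these results is used below.

\section{Preliminaries}

\subsection{The setting}\label{setting}

Let $G$, $V$, and $\sigma$ be as above. We write $\mathfrak g$ for the Lie
algebra of $G$, $G_p$ for the isotropy group of $p\in V$, and $V^G$ for the
subspace of fixed vectors. Recall that $\sigma$ induces a homeomorphism
$V/G\to\sigma(V)$. We regard the points of this space as orbits, that is, as
subsets of $V$.

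We fix an integer $d\ge2$ such that $\R[V]^G$ is generated by its elements of
degree at most $d$. These elements then separate the orbits. The integer $d$ of
\cite{II} qualifies, because $V$ is its own slice representation at $0$.

A \emph{curve} in $V/G$ is any map $c:I\to V/G$ on an open set $I\subseteq\R$,
and a \emph{lift} of $c$ is any map $x:I\to V$ with $x(t)\in c(t)$ for all $t$.
No continuity is implied. We call $c$ \emph{pointwise liftable} if for each
$t_0\in I$ it has a lift which is differentiable at $t_0$. It suffices to give
such a lift near $t_0$, since it can be extended arbitrarily. The curve $c$ is
\emph{of class $C^d$} if it is so as a curve in $\R^n$. In that case $f\circ c$
is $C^d$ for each $f\in\R[V]^G$, since $f$ is a polynomial in $\sigma$.

\subsection{Tubular neighborhoods}\label{tube}

For $p\in V$ the orbit $G.p$ is a compact submanifold of $V$ with tangent space
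$\mathfrak g.p$ at $p$. Put $N_p=(\mathfrak g.p)^\perp$. By the tubular
neighborhood theorem there is an $r>0$ such that each point $y$ of
\[
U_p=\{y\in V:\dist(y,G.p)<r\}
\]
has a unique nearest point $\pi(y)$ in $G.p$, the map $\pi$ is smooth, and
\[
\pi^{-1}(p)=S_p:=\{p+u:u\in N_p,\ |u|<r\}.
\]
By uniqueness $\pi$ is $G$-equivariant. Moreover,
$\dist(y,G.p)=\dist(p,G.y)$. This has two consequences.
\begin{enumerate}
\item[(T1)] An orbit $O$ with $\dist(p,O)<r$ lies in $U_p$, and $O\cap S_p$ is
a single $G_p$-orbit, whose points $y$ satisfy $|y-p|=\dist(p,O)$.
\item[(T2)] Near each point of $U_p$ there is a smooth map $R$ with
$R(y)\in G.y\cap S_p$. Namely, put $R(y)=s(\pi(y))^{-1}.y$, where $s$ is a
smooth local section of the submersion $G\to G.p$, $g\mapsto g.p$.
\end{enumerate}

\subsection{Jets of invariants}\label{jets}

To any finite order, the invariants of $G_v$ on $N_v$ come from those of $G$.

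\begin{lemma*}
For $v\in V$ and $\tau\in\R[N_v]^{G_v}$ there is an $f\in\R[V]^G$ such that
\[
f(v+u)=\tau(u)+O(|u|^{d+1})\qquad\text{as }u\to0\text{ in }N_v.
\]
\end{lemma*}

\begin{proof}
By (T1) the function $v+u\mapsto\tau(u)$ on $S_v$ extends to a $G$-invariant
function $F$ on $U_v$. By (T2) it is smooth, since locally $F(y)=\tau(R(y)-v)$.
The Weierstrass theorem \cite[1.6]{Nar} gives polynomials $P_m$ whose
derivatives of order at most $d$ converge to those of $F$, uniformly on the
compact set $G.v$. The Haar averages $y\mapsto\int_GP_m(g.y)\,dg$ are invariant
polynomials, and their $d$-jets at $v$ converge to the $d$-jet of $F$. But the
$d$-jets at $v$ of invariant polynomials form a linear subspace of a finite
dimensional space, hence a closed set. So some $f\in\R[V]^G$ has the same
$d$-jet at $v$ as $F$.
\end{proof}

\section{Lifting at a single time}

\begin{proposition}\label{point}
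Every curve $c$ of class $C^d$ in $V/G$ is pointwise liftable.
\end{proposition}

\begin{proof}
Let $t_0=0$ and $v\in c(0)$. Since $c$ is continuous, (T1) lets us choose, for
small $t$, vectors $u(t)\in N_v$ with $v+u(t)\in c(t)$ and
$|u(t)|=\dist(v,c(t))\to0$ as $t\to0$. For each $\tau\in\R[N_v]^{G_v}$, lemma
\ref{jets} gives a $C^d$-function $\varphi_\tau=f\circ c$ with
\begin{equation}\label{phi}
\varphi_\tau(t)=\tau(u(t))+O(|u(t)|^{d+1}).
\end{equation}

First take $\tau(u)=|u|^2$. Since $d\ge2$, we have
$\varphi_\tau(t)\ge\frac12|u(t)|^2$ for small $t$, and $\varphi_\tau(0)=0$. So
$\varphi_\tau$ has a local minimum at $0$, whence $\varphi_\tau(t)=O(t^2)$.
Thus $u(t)/t$ is bounded near $0$.

Next let $\tau$ be homogeneous of degree $k\le d$. Then \eqref{phi} gives
\[
\varphi_\tau(t)/t^k=\tau(u(t)/t)+O(|t|).
\]
The right side is bounded, so by Taylor's formula the left side converges as
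$t\to0$. Hence $\tau(w)=\tau(w')$ for any two cluster points $w,w'$ of $u(t)/t$
as $t\to0$.

By linearity this holds for all $\tau\in\R[N_v]^{G_v}$ of degree at most $d$.
In particular it holds for $\tau(u)=q(v+\varepsilon u)$, where $q\in\R[V]^G$
has degree at most $d$ and $\varepsilon>0$. Therefore $v+\varepsilon w$ and
$v+\varepsilon w'$ lie in one $G$-orbit. For small $\varepsilon$ both belong to
$S_v$, so $w'\in G_v.w$ by (T1).

All cluster points of the bounded function $u(t)/t$ thus lie in one orbit
$G_v.w$, and so $\dist(u(t)/t,G_v.w)\to0$. Choose $h(t)\in G_v$ with
$h(t).u(t)/t\to w$. Then $t\mapsto v+h(t).u(t)$ is a lift of $c$ near $0$ with
derivative $w$ at $0$.
\end{proof}

\section{Lifting at all times}

\begin{lemma}\label{glue}
If a curve $c$ in $V/G$ has a differentiable lift near each point of an open
set $\Omega$, then it has a differentiable lift on $\Omega$.
\end{lemma}

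\begin{proof}
Let $x$ and $y$ be differentiable lifts near some time, say $0$. We first adjust
$x$ so that it agrees with $y$ to first order at $0$. Choose $0\ne t_m\to0$ and
$g_m\in G$ with $y(t_m)=g_m.x(t_m)$. Passing to a subsequence, we have
$g_m\to g$, and so $v:=y(0)=g.x(0)$. Moreover,
\[
\frac{g_m.x(0)-v}{t_m}
=\frac{y(t_m)-y(0)}{t_m}-g_m.\frac{x(t_m)-x(0)}{t_m}
\longrightarrow y'(0)-g.x'(0).
\]
The points $g_m.x(0)$ lie in the submanifold $G.v$ and tend to $v$. So the limit
is tangent to $G.v$ at $v$, and equals $X.v$ for some $X\in\mathfrak g$. The
differentiable lift $t\mapsto\exp(tX)g.x(t)$ has the same domain as $x$, and the
same value and derivative at $0$ as $y$.

Now write a component of $\Omega$ as a union of intervals $[a_k,a_{k+1}]$,
$k\in\mathbb Z$, where $a_k<a_{k+1}$ and $c$ has a differentiable lift $x_k$ on
a neighborhood of $[a_k,a_{k+1}]$. Keep $x_0$, and adjust in turn
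$x_1,x_2,\dots$ and $x_{-1},x_{-2},\dots$, so that consecutive lifts agree to
first order at the common endpoint. The pieces form a differentiable lift.
\end{proof}

\begin{theorem}\label{global}
Every pointwise liftable curve $c:I\to V/G$ has a differentiable lift.
\end{theorem}

\begin{proof}
A proper closed subgroup of $G$ has smaller dimension, or the same dimension and
fewer components. By induction we may therefore assume the theorem for all
proper closed subgroups of $G$, acting on the same space $V$.

\smallskip
\emph{Claim: Let $p\notin V^G$, and let $b$ be a pointwise liftable curve in
$V/G$ with $b(t)\subseteq U_p$ for all $t$. Then $b$ has a differentiable lift
$y$ with $|y(t)-p|=\dist(p,b(t))$.}

By (T1), $t\mapsto b(t)\cap S_p$ is a curve in $V/G_p$. It is pointwise
liftable: if a lift $z$ of $b$ is differentiable at $t_1$, then so is
$R\circ z$, where $R$ is given by (T2) near $z(t_1)$. As $G_p\ne G$, this curve
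has a differentiable lift $y$, and (T1) gives the stated distance. This proves
the claim.

\smallskip
Let $\Omega\subseteq I$ be the open set of times near which $c$ has a
differentiable lift. By lemma \ref{glue} there is a differentiable lift
$\bar c$ on $\Omega$. Extend it \emph{arbitrarily} to a lift on $I$. We show
that $\bar c$ is differentiable at every $t_0\in I$. Take a lift $x$ which is
differentiable at $t_0$, and put $v=x(t_0)$ and $w=x'(t_0)$.

\smallskip
\emph{Case 1: $v\notin V^G$.} For $t$ near $t_0$ we have $c(t)\subseteq U_v$.
The claim with $p=v$ shows that $t_0\in\Omega$.

\smallskip
\emph{Case 2: $v\in V^G$ and $w\notin V^G$.} Since $v$ is fixed, the sets
\[
b(t)=\frac{c(t)-v}{t-t_0}\qquad(t\ne t_0)
\]
are orbits. The curve $b$ is pointwise liftable, because each lift $z$ of $c$
yields the lift $(z(t)-v)/(t-t_0)$ of $b$. Taking $z=x$ we see that
$\dist(w,b(t))\to0$ as $t\to t_0$. So the claim with $p=w$ gives a
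differentiable lift $y$ of $b$ on a punctured neighborhood of $t_0$, with
$y(t)\to w$. Then $t\mapsto v+(t-t_0)\,y(t)$, with value $v$ at $t_0$, is a
differentiable lift of $c$ on a full neighborhood of $t_0$. Again
$t_0\in\Omega$.

\smallskip
\emph{Case 3: $v,w\in V^G$.} The point $v+(t-t_0)w$ is fixed by $G$, so it has
the same distance from all points of the orbit $c(t)$. Hence $\bar c(t_0)=v$ and
\[
|\bar c(t)-v-(t-t_0)w|=|x(t)-v-(t-t_0)w|=o(|t-t_0|).
\]
So $\bar c$ is differentiable at $t_0$ in this case too.
\end{proof}

\begin{theorem}[{\cite[4.4]{II}}]\label{main}
Let $G\to O(V)$ be a finite dimensional representation of a compact Lie group,
and let $d$ be as in \ref{setting}. Then every $C^d$-curve
$c:\R\to V/G=\sigma(V)\subseteq\R^n$ has a differentiable lift
$\bar c:\R\to V$.
\end{theorem}

\begin{proof}
Combine proposition \ref{point} and theorem \ref{global}.
\end{proof}

\begin{remark}
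The hypothesis on $c$ was used only through Taylor's formula at one time. So
theorem \ref{main} holds whenever $c$ agrees near each $t_0$ with a polynomial
curve up to $o(|t-t_0|^d)$, for instance if $c$ is merely $d$ times
differentiable. Class $C^{d-1,1}$ is not enough. Let the $d$-th roots of unity
act on $\mathbb C$, with invariants generated by $|z|^2$,
$\operatorname{Re}z^d$, and $\operatorname{Im}z^d$. The curve
$c(t)=\sigma(te^{i\log|t|})$, $c(0)=0$, is of class $C^{d-1,1}$. Every lift $x$
satisfies $x(0)=0$ and $(x(t)/t)^d=e^{id\log|t|}$, so none is differentiable at
$0$.
\end{remark}

\end{document}
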